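\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\addtocounter{section}{-1}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cp}{\mathrm{cap}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{\textbf{\normalsize THE LOWER BOUND FOR DISCONNECTION BY SIMPLE RANDOM WALK\\ VIA SIZE-BIASING}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of Li's asymptotic lower bound on the probability that the trace of simple random walk on $\Z^d$, $d\geq3$, separates a macroscopic body from infinity. We bias the walk by a power of its occupation time, weighted with an equilibrium measure. By Kac's moment formula, the biased walk is a chain of ordinary walks, each restarted at the point where the previous one left a neighbourhood of the body for good. The cost of the bias and the local comparison with random interlacements then take a few lines each. We use no large deviation bound for random interlacements, and the only estimate we need on the walk is the order of decay of its Green function.
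\end{abstract}

\section{Introduction}

Why does a simple random walk pay a price proportional to capacity when it cuts a large body off from infinity? A lower bound of this form on the probability of disconnection was proved by Li in \cite{Li17}. In this article we derive it from first principles. In our argument the capacity measures how many times the walk must be called back to the body, and each recall costs a factor $e^{-1}$.

\medskip

Here is the statement; further notation is collected in Section 1. Let $P_0$ be the law of the continuous-time simple random walk $X$ on $\Z^d$, $d\geq 3$, started at the origin, and let $\cV=\Z^d\setminus X_{[0,\infty)}$ be its vacant set. Given a non-empty compact set $K\subset\R^d$, put
\begin{equation}
K_N=\{x\in\Z^d;\ d_\infty(x,NK)\leq 1\},\qquad N\geq1,
\end{equation}
where $d_\infty$ is the sup-norm distance. Let $\cV^u$ be the vacant set of random interlacements at level $u$, and let $u_{**}\in(0,\infty)$ be the threshold above which its connectivity function has a stretched exponential decay, see (\ref{eq:ustar}).

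\begin{thm}[\cite{Li17}]\label{thm:main}
With $\cp_{\R^d}(K)$ the Brownian capacity of $K$, one has
\begin{equation}\label{eq:main}
\liminf_{N\to\infty}\frac{1}{N^{d-2}}\log P_0\big[K_N\overset{\cV}{\nleftrightarrow}\infty\big]\geq-\frac{u_{**}}{d}\,\cp_{\R^d}(K).
\end{equation}
\end{thm}

We will in fact prove the same bound, for each $a>0$, for the smaller event
\begin{equation}\label{eq:EN}
E_N=\big\{\text{no $x\in K_N$ is connected in $\cV$ to a point at sup-distance $\lfloor N^a\rfloor$ from $x$}\big\}.
\end{equation}
Taking $a<1$, this covers disconnection from the boundary of an enclosing macroscopic box, as in (0.5) of \cite{Li17} and Theorem 1 of \cite{Li26}. That version of the bound is sharp when $K$ and its interior have the same capacity. This follows from the upper bounds of \cite{Szn17} and \cite{NS20} and the equality of critical levels proved in \cite{DGRST}, see Corollary 2 of \cite{Li26}.

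We know of two earlier proofs. The original one in \cite{Li17}, which was extended to bulk deviations in \cite{CN}, tilts the jump rates of the walk by a mollified equilibrium potential. It then needs a spectral gap bound, hitting time estimates, an analysis of quasi-stationary distributions, and five successive couplings, the last of which comes from \cite{Bel13}. The recent proof in \cite{Li26} is much shorter. It compares the walk with random interlacements at a low level, by means of the Harnack and H\"older inequalities, and then invokes the lower bound of Li and Sznitman \cite{LS14} for disconnection by random interlacements. The change of measure and the local coupling are thus still present there, inside \cite{LS14}. The proof below requires none of these results. Apart from textbook potential theory, it only uses the definitions of random interlacements and of $u_{**}$.

\medskip

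The idea is as follows. Let $D$ be the set of sites within distance $\delta N$ of $NK$, and let $e_D$ be its equilibrium measure. We multiply $P_0$ by the density
\begin{equation}\label{eq:Adef}
\frac{A^k}{k!},\qquad\text{where}\quad A=\int_0^\infty e_D(X_t)\,dt.
\end{equation}
This density is at most $e^A$, and $A$ has mean $k+1$ under the new law. So for large $k$, an event that is typical under the new law has $P_0$-probability at least $e^{-(1+o(1))k}$.

The biased walk begins with $k$ \emph{legs}. Each leg is an ordinary walk stopped at its last visit to $D$, and starts where the previous leg ended. The endpoints form a rapidly mixing Markov chain, whose stationary law is the normalized equilibrium measure of $D$. A stationary leg therefore leaves on $D$ the trace of one interlacement trajectory, and $k\approx u\,\cp(D)$ legs should resemble interlacements at level $u$. The legs are not independent, but two nearby legs of the chain seldom meet the same small box. We group the legs into a Poisson number of nearly independent blocks, and keep in each block only the \emph{last} leg that meets the box. What remains dominates random interlacements in the box, and a union bound concludes the proof when $u>u_{**}$.

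Several ingredients are borrowed. The general plan (change of measure, local domination of interlacements above $u_{**}$, union bound) is that of \cite{LS14} and \cite{Li17}. Letting a walk mix between its pieces and then taking a Poisson number of them is a device familiar from \cite{TW11}. A minorization by the normalized equilibrium measure also plays a central role in \cite{Li26}. Lemma \ref{lem:kac} is a form of Kac's moment formula, see \cite{FP99}, and the fact that $A$ is exponentially distributed appears in the work \cite{Szn17} on upper bounds. What seems to be new is the use of (\ref{eq:Adef}) as a strategy for disconnection, together with the last-leg argument of Proposition \ref{prop:dom}.

\medskip

Section 1 lists the classical facts that we use. In Section 2 we introduce the chain of legs and compute its cost, see Proposition \ref{prop:cost}. In Section 3 we compare it with random interlacements. These two sections deal with an arbitrary finite set $D$ and involve no asymptotics. In Section 4 we choose the parameters and prove Theorem \ref{thm:main}.

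The letters $c,c'$ denote positive constants, which may differ from one occurrence to the next. They depend only on $d$, except where further dependence is announced.

\section{Some classical facts}

In this section we fix notation and state everything that we take from the literature.

For $x\in\Z^d$ and an integer $L\geq1$, let $B(x,L)=\{y\in\Z^d;\,|y-x|_\infty\leq L\}$, and let $\partial_iB(x,L)$ be the set of sites at sup-distance exactly $L$ from $x$. We write $F\overset{V}{\longleftrightarrow}F'$ if a nearest-neighbour path in $V$ joins $F$ to $F'$, and $F\overset{V}{\nleftrightarrow}\infty$ if no infinite self-avoiding such path starts in $F$.

Under $P_x$, the walk $X$ starts at $x$ and jumps at rate $1$. Its successive positions are $Z_0,Z_1,\ldots$, the set it visits during a time interval $I$ is $X_I$, and its entrance time in $F$ is $H_F$. For a probability $\nu$ on $\Z^d$ we set $P_\nu=\sum_x\nu(x)P_x$. The Green function $g(x,y)=\int_0^\infty P_x[X_t=y]\,dt$ is symmetric, and by Theorem 1.5.4 of \cite{Law},
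\begin{equation}\label{eq:green}
c\,(1+|x-y|_\infty)^{2-d}\leq g(x,y)\leq c'(1+|x-y|_\infty)^{2-d}.
\end{equation}
For a finite non-empty $F\subset\Z^d$, we define
\[
e_F(x)=1_F(x)\,P_x[Z_n\notin F\text{ for all }n\geq1],\qquad \cp(F)=\sum_xe_F(x),\qquad \te_F=\frac{e_F}{\cp(F)}.
\]
The last-exit formula (Lemma 2.1.1 of \cite{Law}) reads
\begin{equation}\label{eq:lastexit}
P_x[H_F<\infty]=\sum_{y\in F}g(x,y)\,e_F(y);\quad\text{in particular, the sum equals $1$ for $x\in F$.}
\end{equation}
By the Dirichlet principle (Proposition 7.9 of \cite{Bar}), if $f$ is finitely supported and $f\geq1$ on $F$, then
\begin{equation}\label{eq:dirichlet}
\cp(F)\leq\frac1{2d}\sum_{\{x,y\}}\big(f(x)-f(y)\big)^2,
\end{equation}
where the sum is over the unoriented edges of $\Z^d$. The Brownian capacity of a compact set $K$ is given by (see Section 2.2 of \cite{FOT})
\begin{equation}\label{eq:brcap}
\cp_{\R^d}(K)=\inf\Big\{\frac12\int_{\R^d}|\nabla\varphi|^2;\ \varphi\in C_c^\infty(\R^d),\ \varphi\geq1\text{ on a neighbourhood of }K\Big\},
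\end{equation}
and it is unchanged when one point is added to $K$.

\medskip

The interlacement set $\cI^u$ at level $u>0$, introduced in \cite{Szn10}, is the translation invariant random subset of $\Z^d$ whose law is determined by
\begin{equation}\label{eq:RI}
\mathbb{P}[\cI^u\cap F=\emptyset]=e^{-u\,\cp(F)}\quad\text{for all finite }F\subset\Z^d.
\end{equation}
Its complement is $\cV^u$. The level $u_{**}$ (see \cite{SS10}) is the smallest number such that every $u>u_{**}$ satisfies, with constants $c,c',\gamma>0$ depending on $u$,
\begin{equation}\label{eq:ustar}
\mathbb{P}\big[0\overset{\cV^u}{\longleftrightarrow}\partial_iB(0,L)\big]\leq c'e^{-cL^{\gamma}}\quad\text{for all }L\geq1.
\end{equation}
We will use the following well-known description of $\cI^u$ in a finite set.

\begin{lem}\label{lem:RI}
Let $B\subseteq D$ be finite and non-empty. Then $\cI^u\cap B$ has the law of the union of the sets in a Poisson point process on the non-empty subsets $S$ of $B$, with intensity
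\begin{equation}\label{eq:intensity}
u\,\cp(D)\,P_{\te_D}[X_{[0,\infty)}\cap B=S].
\end{equation}
\end{lem}

\begin{proof}
Let $\emptyset\neq F\subseteq B$. By (\ref{eq:lastexit}), applied to $F$ and then to $D$, the sets $S$ that meet $F$ have total intensity
\[
u\sum_{x}e_D(x)P_x[H_F<\infty]=u\sum_{y\in F}e_F(y)\sum_xg(y,x)\,e_D(x)=u\,\cp(F).
\]
So the union avoids $F$ with the probability given in (\ref{eq:RI}). These probabilities determine the law of a random subset of $B$.
\end{proof}

\section{The size-biased walk}

In this section we construct the chain of legs and relate it to the densities $A^k/k!$ of (\ref{eq:Adef}). Proposition \ref{prop:cost} then bounds the cost for the walk of covering as much as the chain does. Here and in Section 3, $D$ is any finite subset of $\Z^d$ containing the origin.

A \emph{leg} from $x\in D$ is the pair formed by the trace $X_{[0,\infty)}\cap D$ of a walk with law $P_x$ and the last point of $D$ that this walk visits. We denote its law by $\ell_x$. The \emph{chain of legs} is the sequence $(S_j,Y_j)_{j\geq1}$ in which, given $Y_0$ and the first $j-1$ legs, $(S_j,Y_j)$ has law $\ell_{Y_{j-1}}$. We write $Q_0$ for its law when $Y_0=0$, and $Q_{\te_D}$ when $Y_0$ has law $\te_D$. We also set
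\begin{equation}\label{eq:rho}
\cU_k=S_1\cup\dots\cup S_k\quad(\text{with }\cU_0=\emptyset),\qquad\qquad \rho=\cp(D)\min_{x,y\in D}g(x,y).
\end{equation}
By (\ref{eq:lastexit}), $0<\rho\leq1$.

\begin{lem}\label{lem:legs}
For $x,y\in D$ and $S\subseteq D$, one has
\begin{equation}\label{eq:leg}
\ell_x(S,y)=e_D(y)\int_0^\infty P_x[X_{[0,t]}\cap D=S,\ X_t=y]\,dt.
\end{equation}
The Markov chain $(Y_j)$ has transition matrix $q(x,y)=g(x,y)e_D(y)$ and stationary law $\te_D$, and
\begin{equation}\label{eq:doeblin}
q^r(x,y)\geq\big(1-(1-\rho)^r\big)\,\te_D(y)\quad\text{for all }r\geq1.
\end{equation}
\end{lem}

\begin{proof}
Decomposing according to the last index $n$ with $Z_n\in D$ gives
\[
\ell_x(S,y)=\sum_{n\geq0}P_x[\{Z_0,\dots,Z_n\}\cap D=S,\ Z_n=y]\,e_D(y).
\]
This is (\ref{eq:leg}), since the holding times have mean $1$ and are independent of $Z$. Summing over $S$ yields the formula for $q$. Stationarity holds because $\sum_xe_D(x)g(x,y)e_D(y)=e_D(y)$ by (\ref{eq:lastexit}).

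The bound (\ref{eq:doeblin}) is Doeblin's argument. Let $\Pi$ be the matrix with all rows equal to $\te_D$. Then $q\Pi=\Pi q=\Pi^2=\Pi$, so that $(q-\rho\Pi)^r=q^r-(1-(1-\rho)^r)\Pi$. The entries of $q-\rho\Pi$ are non-negative by the choice of $\rho$, and the claim follows.
\end{proof}

We call a family $\cG$ of subsets of $D$ \emph{increasing} if $S\in\cG$ and $S\subseteq S'\subseteq D$ imply $S'\in\cG$.

\begin{lem}\label{lem:kac}
For every $k\geq0$ and every increasing family $\cG$, one has
\begin{equation}\label{eq:kac}
E_0\Big[\frac{A^k}{k!}\Big]=1\qquad\text{and}\qquad E_0\Big[\frac{A^k}{k!};\ X_{[0,\infty)}\cap D\in\cG\Big]\geq Q_0[\cU_k\in\cG].
\end{equation}
\end{lem}

\begin{proof}
The case $k=0$ is clear. For $k\geq1$, one has
\[
\frac{A^k}{k!}=\int_{0<t_1<\dots<t_k}e_D(X_{t_1})\cdots e_D(X_{t_k})\,dt_1\cdots dt_k.
\]
Let $F$ be a function on the subsets of $D$, and put $t_0=0$, $y_0=0$. We sum over the values $s_j$ of $X_{[t_{j-1},t_j]}\cap D$ and $y_j$ of $X_{t_j}$, use the Markov property at the times $t_j$, and integrate over each increment $t_j-t_{j-1}$ with the help of (\ref{eq:leg}). This gives
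\begin{multline*}
\int_{0<t_1<\dots<t_k}E_0\Big[F(X_{[0,t_k]}\cap D)\prod_{j=1}^ke_D(X_{t_j})\Big]dt_1\cdots dt_k\\
=\sum_{(s_j,y_j)_{1\leq j\leq k}}F(s_1\cup\dots\cup s_k)\prod_{j=1}^k\ell_{y_{j-1}}(s_j,y_j)=E^{Q_0}[F(\cU_k)].
\end{multline*}
The choice $F=1$ proves the first claim. The choice $F=1_{\cG}$ proves the second, because $X_{[0,t_k]}\subseteq X_{[0,\infty)}$.
\end{proof}

\begin{prop}\label{prop:cost}
Let $\kappa$ be a random non-negative integer with finite mean $\overline{\kappa}$, independent of the chain of legs. If $\cG$ is increasing and $p=Q_0[\cU_\kappa\in\cG]>0$, then
\begin{equation}\label{eq:cost}
P_0[X_{[0,\infty)}\cap D\in\cG]\geq p\,\exp\Big(-\frac{\overline{\kappa}+1}{p}\Big).
\end{equation}
\end{prop}

\begin{proof}
Write $G=\{X_{[0,\infty)}\cap D\in\cG\}$, and define
\[
\widetilde{P}=\Phi\,P_0,\qquad\text{where}\quad\Phi=\sum_{k\geq0}Q_0[\kappa=k]\,\frac{A^k}{k!}\leq e^A.
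\]
By (\ref{eq:kac}), $\widetilde P$ is a probability measure and $\widetilde P[G]\geq p$. Moreover $\widetilde E[A]=\overline\kappa+1$, since $E_0[A^{k+1}/k!]=k+1$. By Jensen's inequality under $\widetilde P[\,\cdot\,|\,G]$, and since $A\geq0$,
\[
P_0[G]\geq\widetilde E[e^{-A};\,G]\geq\widetilde P[G]\exp\big(-\widetilde E[A\,|\,G]\big)\geq p\,\exp\big(-\widetilde E[A]/p\big).\qedhere
\]
\end{proof}

\section{Comparison with random interlacements}

In this section we pass from the chain of legs to random interlacements in two steps. Proposition \ref{prop:blocks} replaces the chain by independent stationary blocks of legs. Proposition \ref{prop:dom} shows that these blocks dominate $\cI^u$ in any set that is hard to hit from the boundary of $D$.

We fix integers $r,m\geq1$ and a number $\lambda>0$. Let $M$ be a Poisson variable with mean $\lambda$, independent of everything else, and put
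\begin{equation}\label{eq:kappa}
\kappa=(r+m)M.
\end{equation}
A \emph{block} is a chain of $m$ legs with law $Q_{\te_D}$. Its trace is the set $\cU_m$, whose law we call $\mu$. On an auxiliary space with probability $Q$, we let $\cJ$ be the union of the traces of $M$ independent blocks.

\begin{prop}\label{prop:blocks}
For every increasing family $\cG$, one has
\begin{equation}\label{eq:blocks}
Q_0[\cU_\kappa\in\cG]\geq Q[\cJ\in\cG]-\lambda(1-\rho)^r.
\end{equation}
\end{prop}

\begin{proof}
Put $\varepsilon=(1-\rho)^r$. Cut the chain into consecutive groups of $r+m$ legs, and let $W_i$ be the union of the traces of the last $m$ legs of the $i$-th group. Condition on the first $i-1$ groups. By (\ref{eq:doeblin}), the law of the starting point of these $m$ legs is at least $(1-\varepsilon)\te_D$, so the law of $W_i$ is at least $(1-\varepsilon)\mu$. Hence the law of $(W_1,\dots,W_n)$ is at least $(1-\varepsilon)^n\mu^{\otimes n}$. Since $\cU_{(r+m)n}$ contains $W_1\cup\dots\cup W_n$, and $(1-\varepsilon)^n\geq1-n\varepsilon$, we get
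\[
Q_0[\cU_\kappa\in\cG\,|\,M=n]\geq Q[\cJ\in\cG\,|\,M=n]-n\varepsilon.
\]
Averaging over $n$ gives (\ref{eq:blocks}).
\end{proof}

\begin{prop}\label{prop:dom}
Let $\emptyset\neq B\subseteq D$ and $u,\beta>0$. Assume that
\begin{equation}\label{eq:hyp}
P_y[H_B<\infty]\leq\beta\ \text{ whenever }e_D(y)>0,\qquad\text{and}\qquad\lambda m(1-m\beta)\geq u\,\cp(D).
\end{equation}
Then $\cJ\cap B$ can be coupled with $\cI^u\cap B$ so as to contain it almost surely.
\end{prop}

\begin{proof}
Given a block, let $T=S_j\cap B$, where $j\leq m$ is the largest index for which this set is non-empty. Let $T=\emptyset$ if there is no such index.

By stationarity, each $S_j$ has the law of $X_{[0,\infty)}\cap D$ under $P_{\te_D}$. Every leg starts at a point charged by $e_D$, so it meets $B$ with conditional probability at most $\beta$ given the earlier legs. Thus, given the first $j$ legs, the remaining ones all avoid $B$ with probability at least $1-m\beta$. It follows that for every non-empty $S\subseteq B$,
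\begin{align*}
Q_{\te_D}[T=S]&=\sum_{j=1}^mQ_{\te_D}\big[S_j\cap B=S,\text{ and }S_i\cap B=\emptyset\text{ for }j<i\leq m\big]\\
&\geq m(1-m\beta)\,P_{\te_D}[X_{[0,\infty)}\cap B=S].
\end{align*}
The non-empty sets $T$ attached to the $M$ blocks are contained in $\cJ\cap B$, and they form a Poisson point process with intensity $\lambda\,Q_{\te_D}[T=S]$. By (\ref{eq:hyp}) this intensity is at least (\ref{eq:intensity}). We thin the process down to the intensity (\ref{eq:intensity}) and apply Lemma \ref{lem:RI}.
\end{proof}

\section{Denouement}

It remains to choose $D$, $r$, $m$ and $\lambda$, and to apply Propositions \ref{prop:cost}, \ref{prop:blocks} and \ref{prop:dom}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We bound from below the probability of the event $E_N$ in (\ref{eq:EN}), which implies $K_N\overset{\cV}{\nleftrightarrow}\infty$. Decreasing $a$, or adding the origin to $K$, makes $E_N$ smaller and does not change $\cp_{\R^d}(K)$. We may therefore assume that $a<1/(d+2)$ and $0\in K$.

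Fix $u>u_{**}$, a function $\varphi$ as in (\ref{eq:brcap}), and $\delta>0$ such that $\varphi(z)\geq1$ whenever $d_\infty(z,K)\leq\delta$. From now on $N$ is large, and constants may depend on $K,a,u,\varphi$ and $\delta$. We take
\begin{equation}
D=\{x\in\Z^d;\ d_\infty(x,NK)\leq\delta N\},\qquad L=\lfloor N^a\rfloor,\qquad r=L,\qquad m=L^2.
\end{equation}

We first estimate $\cp(D)$, $\rho$ and $\beta$. By (\ref{eq:dirichlet}) with $f=\varphi(\cdot/N)$ and the convergence of Riemann sums,
\begin{equation}\label{eq:capD}
\limsup_{N\to\infty}\frac{\cp(D)}{N^{d-2}}\leq\frac1{2d}\int_{\R^d}|\nabla\varphi|^2.
\end{equation}
A point $y$ with $e_D(y)>0$ has a neighbour outside $D$, so that $d_\infty(y,NK)>\delta N-1$. Since $0\in NK$, (\ref{eq:lastexit}) and (\ref{eq:green}) give $1=\sum_yg(0,y)e_D(y)\leq cN^{2-d}\cp(D)$. As $D$ has diameter at most $c'N$, the lower bound in (\ref{eq:green}) then shows that
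\begin{equation}\label{eq:rholb}
\rho\geq c.
\end{equation}
For $x\in K_N$, the box $B(x,L)$ is contained in $D$, and it lies at sup-distance at least $\delta N/2$ from every $y$ with $e_D(y)>0$. For all such $x$ and $y$, by (\ref{eq:lastexit}) and (\ref{eq:green}),
\begin{equation}
P_y[H_{B(x,L)}<\infty]\leq\sum_{z\in B(x,L)}g(y,z)\leq c\,L^dN^{2-d}=:\beta.
\end{equation}
Note that $m\beta\leq cN^{a(d+2)-1}\to0$. We set
\[
\lambda=\frac{u\,\cp(D)}{m(1-m\beta)},
\]
so that (\ref{eq:hyp}) holds for each box $B(x,L)$ with $x\in K_N$. The mean of $\kappa$ in (\ref{eq:kappa}) is then
\begin{equation}\label{eq:mean}
\overline\kappa=\lambda(L+L^2)=(1+o(1))\,u\,\cp(D).
\end{equation}

Now let $\cG$ be the family of sets $S\subseteq D$ such that no $x\in K_N$ is connected to $\partial_iB(x,L)$ in $B(x,L)\setminus S$. This family is increasing, and $E_N=\{X_{[0,\infty)}\cap D\in\cG\}$. By a union bound over $x\in K_N$ and Proposition \ref{prop:dom},
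\[
Q[\cJ\notin\cG]\leq|K_N|\;\mathbb{P}\big[0\overset{\cV^u}{\longleftrightarrow}\partial_iB(0,L)\big]\overset{(\ref{eq:ustar})}{\leq}c'N^de^{-cL^\gamma}\longrightarrow0.
\]
By (\ref{eq:capD}) and (\ref{eq:rholb}), also $\lambda(1-\rho)^r\leq c'N^{d-2}e^{-cL}\to0$. Proposition \ref{prop:blocks} therefore shows that $p=Q_0[\cU_\kappa\in\cG]$ tends to $1$. Proposition \ref{prop:cost}, together with (\ref{eq:mean}) and (\ref{eq:capD}), now yields
\[
\liminf_{N\to\infty}\frac1{N^{d-2}}\log P_0[E_N]\geq-\frac ud\cdot\frac12\int_{\R^d}|\nabla\varphi|^2.
\]
We optimize over $\varphi$ with the help of (\ref{eq:brcap}), and let $u$ decrease to $u_{**}$. This proves (\ref{eq:main}).
\end{proof}

\begin{rem}
1) The first identity in (\ref{eq:kac}) says that $A$ is a standard exponential variable under $P_0$. The price $e^{-u\,\cp(D)}$ that we pay to leading order is thus exactly the probability that $A$ exceeds $u\,\cp(D)$.

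2) Our strategy produces the same level $u$ throughout the bulk of $D$, which is all that disconnection requires. The bulk deviations studied in \cite{CN} call for a level that varies in space. Can they be reached as simply, by replacing $e_D$ in (\ref{eq:Adef}) with another weight?
\end{rem}

\begin{thebibliography}{99}
\small

\bibitem{Bar} M.~T. Barlow. \emph{Random Walks and Heat Kernels on Graphs}. Cambridge University Press, 2017.

\bibitem{Bel13} D.~Belius. Gumbel fluctuations for cover times in the discrete torus. \emph{Probab. Theory Related Fields} 157 (2013), 635--689.

\bibitem{CN} A.~Chiarini and M.~Nitzschner. Lower bounds for bulk deviations for the simple random walk on $\Z^d$, $d\geq3$. arXiv:2312.17074.

\bibitem{DGRST} H.~Duminil-Copin, S.~Goswami, P.-F. Rodriguez, F.~Severo and A.~Teixeira. Phase transition for the vacant set of random walk and random interlacements. arXiv:2308.07919.

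\bibitem{FP99} P.~J. Fitzsimmons and J.~Pitman. Kac's moment formula and the Feynman--Kac formula for additive functionals of a Markov process. \emph{Stochastic Process. Appl.} 79 (1999), 117--134.

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}. Second edition, de Gruyter, 2011.

\bibitem{Law} G.~F. Lawler. \emph{Intersections of Random Walks}. Birkh\"auser, 1991.

\bibitem{Li17} X.~Li. A lower bound for disconnection by simple random walk. \emph{Ann. Probab.} 45 (2017), 879--931. arXiv:1412.3959.

\bibitem{Li26} X.~Li. A short proof of the lower bound for disconnection by simple random walk. arXiv:2612.08989.

\bibitem{LS14} X.~Li and A.-S. Sznitman. A lower bound for disconnection by random interlacements. \emph{Electron. J. Probab.} 19 (2014), no.~17, 1--26.

\bibitem{NS20} M.~Nitzschner and A.-S. Sznitman. Solidification of porous interfaces and disconnection. \emph{J. Eur. Math. Soc.} 22 (2020), 2629--2672.

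\bibitem{SS10} V.~Sidoravicius and A.-S. Sznitman. Connectivity bounds for the vacant set of random interlacements. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46 (2010), 976--990.

\bibitem{Szn10} A.-S. Sznitman. Vacant set of random interlacements and percolation. \emph{Ann. of Math.} 171 (2010), 2039--2087.

\bibitem{Szn17} A.-S. Sznitman. Disconnection, random walks, and random interlacements. \emph{Probab. Theory Related Fields} 167 (2017), 1--44.

\bibitem{TW11} A.~Teixeira and D.~Windisch. On the fragmentation of a torus by random walk. \emph{Comm. Pure Appl. Math.} 64 (2011), 1599--1646.

\end{thebibliography}

\end{document}
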